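\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathsf L}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\pV}{\overline V}
\newcommand{\pR}{\overline{\mathcal R}}

\begin{document}

\title{Resonance varieties over arbitrary fields,\\ by way of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Falk proved that the degree-one resonance varieties of a hyperplane arrangement, over any field and at every depth, decompose according to neighborly partitions, and that each piece is swept out by the lines in an intersection of special Schubert varieties. We give a short proof starting from the definition of the Orlik--Solomon algebra. The partition attached to a weight is read off from the coordinate functions on its annihilator, with no generic choice and no extension of the field.

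We also prove Falk's two counterexamples by hand. For the Hessian arrangement in characteristic three we list the lines of the complex, and find that the nonlinear component is the cubic $z_0v^2+z_1uv+z_2u^2=0$ in $\PP^4$. Neither Schubert calculus nor machine computation is needed.
\end{abstract}

\section{Resonance varieties and line complexes}

Resonance varieties record the vanishing products in the cohomology ring of an arrangement complement. In characteristic zero the components of the degree-one variety are linear, and meet only at the origin \cite{LY}. Falk \cite{Fa07} found a description that is valid in every characteristic, and used it to show that both properties can fail. The purpose of this note is to give simpler proofs of these results.

Let $\A$ be a central arrangement of $n$ hyperplanes, and let $A$ be its Orlik--Solomon algebra over a field $\kk$, with generators $a_1,\dots,a_n$. For a weight $\lambda\in\kk^n$ put $a_\lambda=\sum\lambda_ia_i$, and set
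\[
Z(\lambda)=\{\eta\in\kk^n\mid a_\lambda a_\eta=0\},\qquad
\R_d(\A,\kk)=\{\lambda\mid \dim Z(\lambda)\ge d+1\}
\]
for $d\geq 1$. We write $\R=\R_1$, and use a bar for projective images. Let $\LL(\A,\kk)$ be the set of projective lines spanned by independent weights $\lambda,\eta$ with $a_\lambda a_\eta=0$. The union of these lines is $\pR(\A,\kk)$.

A partition $\Gamma$ of a subarrangement determines varieties $V_d(\Gamma)\subseteq\kk^n$, and an intersection $\LL(\Gamma)$ of special Schubert varieties in a Grassmannian of lines. The definitions are recalled below. Falk's theorem \cite[Theorems 2.13 and 3.1, Corollary 3.2]{Fa07} is that
\[
\R_d(\A,\kk)=\bigcup_\Gamma V_d(\Gamma),\qquad
\LL(\A,\kk)=\bigcup_\Gamma\LL(\Gamma),\qquad
\pV_1(\Gamma)=\bigcup_{L\in\LL(\Gamma)}L,
\]
where $\Gamma$ runs over the neighborly partitions.

The main point is to find one partition that accounts for all of $Z(\lambda)$. For $d=1$ this can be avoided, since one may use the partition defined by the ratios $[\lambda_i:\eta_i]$ for a single partner $\eta$ \cite{Fa97,Fa04}. The general proof in \cite{Fa07} first characterizes resonant pairs, using Brieskorn's decomposition and the classification in rank two. It then enlarges the field, produces a ``generic partner'' of $\lambda$ by the Nullstellensatz or by counting points, and transfers the properties of this partner to all the others. On that route the enlargement cannot be dispensed with; see Remark~\ref{five}.

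We compare instead the coordinate functions $x_1,\dots,x_n$, regarded as linear forms on $Z(\lambda)$. The rule $f(\lambda)g=g(\lambda)f$ is an equivalence relation on nonzero forms. The equations of $Z(\lambda)$ say exactly that, on each rank-two flat, every $x_i$ is related to the sum over that flat. The partition and all its properties follow at once.

Linear forms also settle the Hessian example. In \cite{Fa07} the cubic is identified with \emph{Macaulay2}, and again by the Pieri rule together with separate arguments for properness and irreducibility. Here a short case distinction gives all the lines of the complex, and the equation of the cubic is read from the list.

Several ingredients come from earlier work. Neighborly partitions were introduced in \cite{Fa97}. The equation in Lemma~\ref{equations} appears in \cite[\S3]{Fa04}; we derive it from the standard contracting homotopy of the exterior algebra. The check of neighborliness is Falk's subtraction argument, applied to forms, and the passage to Schubert varieties in Section~\ref{lines} is essentially his. For a survey see \cite{Fa10}, and for the description of $\LL(\A,\kk)$ as a linear section of the Grassmannian see \cite{LS}. No result of these papers is assumed in the proofs.

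The note is organized as follows. Section~\ref{decomposition} proves the decomposition at every depth, and Section~\ref{lines} identifies the line complexes. Together they prove the theorem, for any simple matroid. Section~\ref{examples} treats the deleted $B_3$ and Hessian arrangements.

\section{The decomposition of $\R_d(\A,\kk)$}\label{decomposition}

Fix a simple matroid on $[n]=\{1,\dots,n\}$, such as the matroid of $\A$. The word \emph{flat} will always mean a flat of rank two. Let $E$ be the exterior algebra over $\kk$ on $e_1,\dots,e_n$, and let $\partial$ be the graded derivation with $\partial e_i=1$, so that $\partial^2=0$. By definition $A=E/I$, where $I$ is generated by the elements $\partial(\prod_{i\in C}e_i)$ for $C$ a circuit, and $a_i$ is the image of $e_i$. For $\xi\in\kk^n$ and $X\subseteq[n]$ we write $\xi_X=\sum_{i\in X}\xi_i$.

\subsubsection*{Vanishing products}

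\begin{lemma}\label{equations}
One has $a_\lambda a_\eta=0$ if and only if
\begin{equation}\label{basic}
\lambda_X\eta_i=\lambda_i\eta_X\qquad\text{for every flat $X$ and every $i\in X$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $E_X$ be the subalgebra generated by the $e_i$ with $i\in X$. Each pair lies in exactly one flat, and the circuits of size at most three are the triples contained in flats. Hence $E^2=\bigoplus_XE_X^2$ and $I^2=\bigoplus_X\partial E_X^3$. An element $\omega\in E^2_X$ lies in $\partial E^3_X$ if and only if $\partial\omega=0$, because $\omega=\partial(e_i\omega)+e_i\partial\omega$ for $i\in X$. Now apply $\partial$ to the $X$-component of the product:
\[
\partial\Bigl(\sum_{i\in X}\lambda_ie_i\cdot\sum_{i\in X}\eta_ie_i\Bigr)
=\sum_{i\in X}(\lambda_X\eta_i-\lambda_i\eta_X)e_i.\qedhere
\]
\end{proof}

\subsubsection*{Neighborly partitions}

As in \cite{Fa07}, a partition of a subset $T\subseteq[n]$ is identified with a graph on $[n]$: two vertices are adjacent unless they lie in different parts. In particular, vertices outside $T$ are adjacent to all others. The \emph{blocks} of a graph are its maximal cliques.

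\begin{definition}\label{neighborly}
A graph $\Gamma$ on $[n]$ is \emph{neighborly} if a flat $X$ is a clique whenever $X-\{i\}$ is a clique for some $i\in X$.
\end{definition}

For a partition of $T$ this is the usual condition on the submatroid $T$: if a part meets $X$ and contains all but at most one point of $X\cap T$, then it contains $X\cap T$.

For any graph $\Gamma$ on $[n]$, define
\begin{align*}
K(\Gamma)&=\{\xi\in\kk^n\mid \xi_X=0\text{ for every flat $X$ that is not a clique}\},\\
Z_\Gamma(\lambda)&=\{\eta\in K(\Gamma)\mid\lambda_i\eta_j=\lambda_j\eta_i\text{ for every edge }ij\}
\quad(\lambda\in K(\Gamma)),\\
V_d(\Gamma)&=\{\lambda\in K(\Gamma)\mid\dim Z_\Gamma(\lambda)\ge d+1\}.
\end{align*}
Then
\begin{equation}\label{easy}
Z_\Gamma(\lambda)\subseteq Z(\lambda)\qquad\text{for all }\lambda\in K(\Gamma).
\end{equation}
Indeed, if $X$ is a clique, \eqref{basic} is the sum over $j\in X$ of the equations $\lambda_j\eta_i=\lambda_i\eta_j$. If it is not, both sides of \eqref{basic} vanish.

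\subsubsection*{The partition of a weight}

\begin{theorem}\label{partition}
For every $\lambda\in\kk^n$ there is a neighborly partition $\Gamma_\lambda$, of a set containing the support of $\lambda$, such that $\lambda\in K(\Gamma_\lambda)$ and $Z(\lambda)=Z_{\Gamma_\lambda}(\lambda)$.
\end{theorem}

\begin{proof}
Put $Z=Z(\lambda)$, and note that $\lambda\in Z$. For linear forms $f,g$ on $Z$, write
\[
f\sim g\quad\text{if}\quad f(\lambda)\,g=g(\lambda)\,f.
\]
This condition is linear in each of $f$ and $g$. On nonzero forms it is an equivalence relation, since it says that $f$ and $g$ both vanish at $\lambda$, or that neither does and $f/f(\lambda)=g/g(\lambda)$.

Let $x_i$ be the $i$th coordinate function on $Z$, and let $\Gamma_\lambda$ be the partition of $\{i\mid x_i\neq0\}$ induced by $\sim$. The zero form is related to every form, so $ij$ is an edge if and only if $x_i\sim x_j$, that is, $\lambda_i\eta_j=\lambda_j\eta_i$ for all $\eta\in Z$. With $x_X=\sum_{i\in X}x_i$, Lemma~\ref{equations} reads
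\[
x_i\sim x_X\qquad\text{for every flat $X$ and every $i\in X$.}
\]

If $x_X\ne0$, then $X$ is a clique, by transitivity. Hence $Z\subseteq K(\Gamma_\lambda)$, and so $Z\subseteq Z_{\Gamma_\lambda}(\lambda)$ by the description of the edges. Equality follows from \eqref{easy}.

Finally, suppose $X-\{i\}$ is a clique, and let $j\in X-\{i\}$. Then $x_j$ is related to $x_X$ and to $x_m$ for each $m\in X-\{i\}$. By linearity $x_j\sim x_i$. Thus $X$ is a clique, and $\Gamma_\lambda$ is neighborly.
\end{proof}

Let $\N$ be the set of neighborly partitions $\Gamma$ of subsets of $[n]$ with $\dim K(\Gamma)\ge2$.

\begin{corollary}\label{union}
For every field $\kk$ and every $d\ge1$,
\[
\R_d(\A,\kk)=\bigcup_{\Gamma\in\N}V_d(\Gamma).
\]
\end{corollary}

\begin{proof}
If $\lambda\in\R_d(\A,\kk)$, then $\Gamma_\lambda\in\N$ and $\lambda\in V_d(\Gamma_\lambda)$ by the theorem. The other inclusion is \eqref{easy}.
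\end{proof}

\begin{remark}
Since \eqref{easy} holds for all graphs, $\N$ may be replaced, here and in Theorem~\ref{ruled}, by any larger family of graphs. One such family consists of all neighborly graphs with $\dim K(\Gamma)\geq2$, and gives the formulation in \cite{Fa07}. The definition of neighborliness printed there is phrased in terms of blocks, and is more restrictive when $T\ne[n]$. Definition~\ref{neighborly} is the condition actually verified in the proof of \cite[Theorem~2.8]{Fa07}.
\end{remark}

\section{The lines of $\pV_1(\Gamma)$}\label{lines}

We identify projective lines with two-dimensional subspaces. Let $\Gamma$ be a graph on $[n]$, and let $\G(2,K)$ be the Grassmannian of such subspaces of $K=K(\Gamma)$. The \emph{directrix} of a block $S$ is the kernel $D_S$ of the coordinate projection $K\to\kk^S$. Set
\[
\LL(\Gamma)=\bigcap_{S}\,\{W\in\G(2,K)\mid W\cap D_S\neq0\},
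\]
with $S$ running over the blocks. Each set on the right is by definition a special Schubert variety, or is empty if $D_S=0$. It is cut out by equations linear in the Pl\"ucker coordinates, namely $\delta\wedge\bigwedge^2W=0$, where $\delta$ is the exterior product of a basis of $D_S$. So $\LL(\Gamma)$ is a linear line complex.

\begin{theorem}\label{ruled}
For every graph $\Gamma$, the union of the lines of $\LL(\Gamma)$ is $\pV_1(\Gamma)$, and the union of those through a point $\overline\lambda\in\pV_1(\Gamma)$ is $\PP(Z_\Gamma(\lambda))$. Moreover,
\[
\LL(\A,\kk)=\bigcup_{\Gamma\in\N}\LL(\Gamma).
\]
\end{theorem}

\begin{proof}
Let $W\subseteq K$ have basis $\lambda,\eta$. The projection $W\to\kk^S$ has nonzero kernel if and only if its minors $\lambda_i\eta_j-\lambda_j\eta_i$ vanish for all $i,j\in S$. The edges of $\Gamma$ are the pairs contained in blocks. Therefore $W\in\LL(\Gamma)$ if and only if $\eta\in Z_\Gamma(\lambda)$. This gives the first two assertions. Combined with \eqref{easy} and Theorem~\ref{partition}, it gives the third.
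\end{proof}

The \emph{depth} of a point of $\pV_1(\Gamma)$ is the dimension of the union of the lines of $\LL(\Gamma)$ through it. Thus $\pV_d(\Gamma)$ is the locus of depth at least $d$. This completes the proof of Falk's theorem.

\section{Examples}\label{examples}

In this section $\kk$ is algebraically closed unless stated otherwise. We use two elementary observations. First, if $0\ne\lambda\in\R(\A,\kk)$, then $\Gamma_\lambda$ has at least two parts, because $Z_\Gamma(\lambda)=\kk\lambda$ for the complete graph $\Gamma$. Second, an irreducible closed set $V\subseteq\R(\A,\kk)$ is an irreducible component as soon as
\begin{equation}\label{open}
\emptyset\ne U\cap\R(\A,\kk)\subseteq V\qquad\text{for some open }U\subseteq\kk^n.
\end{equation}
Indeed, a component containing $V$ meets $U$, and is therefore the closure of a subset of $V$.

\subsubsection*{The deleted $B_3$ arrangement}

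Number the planes in the order of the factors of
\[
(x+y+z)(x+y-z)(x-y-z)(x-y+z)(x-z)\,x\,(x+z)\,z.
\]
The flats are
\[
5678,\ 128,\ 348,\ 136,\ 246,\ 235;\qquad 147,\ 15,\ 45,\ 27,\ 37.
\]

\begin{proposition}[{cf.\ \cite[Example 4.3]{Fa07}}]
In characteristic two, $\pR(\A,\kk)$ has two irreducible components that are planes meeting in a line.
\end{proposition}

\begin{proof}
Let $M$ be defined by $\xi_7=0$ and by $\xi_X=0$ for the first six flats. Equivalently,
\[
\xi_7=\xi_2+\xi_3+\xi_6+\xi_8=0,\quad
\xi_1=\xi_2+\xi_8,\quad \xi_4=\xi_2+\xi_6,\quad \xi_5=\xi_2+\xi_3.
\]
So $M$ has dimension three, and meets $U=\{\xi\mid\xi_i\neq0\text{ for all }i\ne7\}$. It contains $\mu=(0,1,1,0,0,1,0,1)$. Equation \eqref{basic} holds for $\mu$ and any $\eta\in M$: both sums vanish on the first six flats, $\mu$ vanishes on $147$, $15$, $45$, and both weights vanish at $7$, which disposes of $27$ and $37$. Hence $M\subseteq Z(\mu)$, and so $M\subseteq\R(\A,\kk)$.

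Let $\lambda\in U\cap\R(\A,\kk)$. Then $\Gamma_\lambda$ partitions a set $T\supseteq[8]-\{7\}$. The part $S$ containing $5$ contains $1$ and $4$, by the flats $15$ and $45$. If $7\in T$, the flats $147,27,37,128,136$ force $S=T$, which is impossible. So $7\notin T$, and $\lambda_7=0$. The first six flats meet $T$ in the six pairs from $\{2,3,6,8\}$, each together with one of $1,4,5$. If $S$ met $\{2,3,6,8\}$ we would again have $S=T$. Thus none of the six is a clique, and $\lambda\in M$. By \eqref{open}, $M$ is a component.

The symmetry $z\mapsto-z$ acts as $\sigma=(12)(34)(57)$, so $\sigma M$ is a component too. It differs from $M$, since $\xi_5$ vanishes on it. Finally $\sigma\mu=(1,0,0,1,0,1,0,1)$ lies in $M$, so $M\cap\sigma M$ is spanned by $\mu$ and $\sigma\mu$.
\end{proof}

\begin{remark}\label{five}
Equation \eqref{basic} gives $Z(\mu)=M$, also over $\F_2$. On $M$ the forms $x_1,x_4,x_5$ vanish at $\mu$, while $x_2,x_3,x_6,x_8$ are distinct and take the value $1$ there. So $\Gamma_\mu=145|2|3|6|8$. No single partner over $\F_2$ produces this partition, because $\PP^1(\F_2)$ has only three points. This is the phenomenon that calls for a field extension in \cite[Example~4.2]{Fa07}.
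\end{remark}

\subsubsection*{The Hessian arrangement}

The twelve lines through the nine flexes of a smooth complex plane cubic have the incidences of the affine plane $\F_3^2$; see \cite[Example~6.30]{OT}. The ground set consists of the affine lines $\ell_i=t$, where $t\in\F_3$ and
\[
\ell_1=x,\qquad\ell_2=y,\qquad\ell_3=x+y,\qquad\ell_4=x-y.
\]
The flats are the nine quadruples of concurrent lines and the twelve pairs of parallel lines. Let $\Gamma$ be the partition into the four parallel classes.

\begin{theorem}[{cf.\ \cite[Example 4.4]{Fa07}}]
In characteristic three, $\pV_1(\Gamma)$ is an irreducible component of $\pR(\A,\kk)$. In suitable coordinates on a subspace $\PP^4\subset\PP^{11}$, it is the irreducible cubic
\[
F=z_0v^2+z_1uv+z_2u^2=0.
\]
Its singular locus is the plane $u=v=0$. The points of this plane have depth two, and all other points have depth one.
\end{theorem}

\begin{proof}
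\emph{Coordinates.} Comparing coefficients of $x$ and $y$, we find that for $t_i\in\kk$,
\begin{equation}\label{relations}
\sum t_i\ell_i=0\iff t_i=\ell_i(p,q)\ \ (1\le i\le4)\ \text{ for some }(p,q)\in\kk^2.
\end{equation}
Likewise $\sum t_i\ell_i^2=0$ if and only if the $t_i$ are all equal.

As is customary for codes of finite geometries, we represent functions on $\F_3$ by polynomials. Write the value of a weight on the line $\ell_i=t$ uniquely as $f_i(t)=\alpha_i+\beta_it+\gamma_it^2$. The weight lies in $K=K(\Gamma)$ if and only if $\sum f_i(\ell_i)$ vanishes on $\F_3^2$. This polynomial has degree at most two, so it vanishes there only if it is zero. Separating degrees, we see that $K$ is given by
\[
\sum\alpha_i=0,\qquad\beta_i=\ell_i(u,v),\qquad\gamma_i=\gamma,
\]
with $u,v,\gamma$ arbitrary. On the hyperplane $K_0=\{\gamma=0\}$ of $K$ we take the five coordinates
\[
u,\quad v,\quad z_0=\alpha_1,\quad z_1=\alpha_3-\alpha_4,\quad z_2=\alpha_2.
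\]

\emph{The lines.} Let $W\subseteq K$ have dimension two, and regard $\alpha_i,\beta_i,\gamma$ as linear forms on $W$. Together they span $W^*$. By definition, $W\in\LL(\Gamma)$ if and only if, for each $i$, the three forms $\alpha_i,\beta_i,\gamma$ span a space of dimension at most one.

Suppose this holds. Then $\gamma=0$, as otherwise $\gamma$ would span $W^*$. Also the span of $u,v$ is not one-dimensional. For in that case at least three of the $\beta_i=\ell_i(u,v)$ would be nonzero, so the span would contain three of the $\alpha_i$, hence the fourth, hence all of $W^*$. Two possibilities remain:
\begin{enumerate}
\item[(a)] $W$ lies in $P=\{u=v=0\}\subset K_0$.
\item[(b)] The forms $u,v$ are coordinates on $W$. Then $\alpha_i=t_i\ell_i(u,v)$ for some scalars $t_i$. Since $\sum\alpha_i=0$, \eqref{relations} gives $\alpha_i=\ell_i(p,q)\,\ell_i(u,v)$. Thus $W$ is the subspace $W_{p,q}\subset K_0$ defined by
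\[
(z_0,z_1,z_2)=(pu,\ -qu-pv,\ qv).
\]
\end{enumerate}
Conversely, every two-dimensional subspace of $P$, and every $W_{p,q}$, satisfies the condition.

\emph{Their union.} Fix $(u,v)\ne(0,0)$. The linear map $(p,q)\mapsto(pu,-qu-pv,qv)$ is injective, with image in the two-dimensional space of solutions $z$ of $F=0$. So it is a bijection onto that space. Hence each zero of $F$ outside $P$ lies in exactly one $W_{p,q}$. Also $F$ vanishes on $P$, and $W_{p,q}\cap P=0$. Theorem~\ref{ruled} now gives $V_1(\Gamma)=\{F=0\}\subset K_0$, with the stated depths.

Since $F$ is linear in $z$, in any factorization one factor is free of $z$. That factor divides $u^2$ and $v^2$, so it is constant. Thus $F$ is irreducible. Its partial derivatives vanish simultaneously just on $P$.

\emph{Maximality.} Let $U=(\kk^*)^{12}$. It contains the point of $P$ with $\alpha=(1,1,-1,-1)$. If $\lambda\in U\cap\R(\A,\kk)$, then $\Gamma_\lambda$ partitions all twelve lines into at least two parts. By neighborliness parallel lines lie in the same part. So $\Gamma_\lambda$ contains all edges of $\Gamma$, and no quadruple flat is a clique, since each meets all four parallel classes. Hence $K(\Gamma_\lambda)=K$ and $\lambda\in V_1(\Gamma_\lambda)\subseteq V_1(\Gamma)$. Now apply \eqref{open}.
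\end{proof}

Up to rescaling $z_1$, the form $F$ is the equation of the classical Perazzo cubic threefold (see \cite[\S5]{BFP}), read in characteristic three. This makes precise the relation to familiar threefolds suggested at the end of \cite{Fa07}.

\end{document}
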